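\documentclass[12pt,tightenlines,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\ep{\varepsilon}
\def\mC{\mathcal{C}}
\def\mS{\mathcal{S}}
\def\mV{\mathcal{V}}
\def\dd{{\rm d}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Friedmann dynamics and singularity resolution in group field theory \\ with the full simplicial interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the cosmology of group field theory condensates with the quintic simplicial interaction kept in full. This interaction breaks the $U(1)$ symmetry on which the usual derivation of the bounce depends, and we show that a monotonic quantity can replace the lost charge. Without assuming isotropy, we obtain the modified Friedmann equation with an explicit error bound, and a criterion for singularity avoidance that holds at any coupling. The criterion is sharp to leading order in the interaction: below it there are singular solutions with non-zero scalar field momentum, however weak the coupling. For the isotropic EPRL model we determine exactly when a mode stays bounded away from zero, and the exceptional data have codimension one. Finally, in the canonical quantum theory with any finite number of modes, we find the minimal volume at large scalar field momentum, for arbitrary states and couplings. When the modes have equal masses and volumes, the maximal energy density on the positive momentum branch keeps its free value up to a critical interaction strength.
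\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s.intro}

A theory of quantum gravity should explain both why general relativity describes the universe at large scales and what happens where general relativity predicts a singularity. In group field theory (GFT), these questions can be addressed by modelling a homogeneous universe as a condensate of quantum tetrahedra \cite{GOS}. Oriti, Sindoni and Wilson-Ewing \cite{OSW} did this for the Engle--Pereira--Rovelli--Livine (EPRL) model coupled to a massless scalar field $\phi$. They obtained modified Friedmann equations with the correct classical limit, and found that the volume never vanishes if the momentum $\pi_\phi$ of the scalar field is non-zero.

Their derivation assumes a mean-field state and isotropy, and it drops the GFT interaction from the equations of motion. The last step matters for the bounce. The free equations have a $U(1)$ symmetry, whose charge is $\pi_\phi$, and the bounce is caused by the centrifugal barrier of this charge. The simplicial interaction, which is the term that glues tetrahedra into a space-time, breaks the symmetry at any non-zero coupling.

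\bigskip

Interactions have since been studied in several ways. For potentials that depend only on the modulus of the condensate, the charge is conserved and the bounce survives \cite{CPS}; such potentials can also produce late-time acceleration \cite{CPS,OP}. Phase-dependent interactions have been treated perturbatively in the coupling \cite{LM}. Their large-volume behaviour has been studied for decoupled isotropic modes, through the stability of fixed points and numerically \cite{MLO,GO}. Anisotropies near the bounce have been included as perturbations \cite{COPS}.

There has also been progress beyond the mean field, including a Bogoliubov analysis \cite{CDO}. In the canonical quantization with $\phi$ as time \cite{WE}, the free theory can be solved for all states, and a quartic interaction has been added perturbatively \cite{GP}. Most recently, a bounce was derived for one mode with even interactions, using a Gaussian closure that is controlled while the interactions are subdominant \cite{CGOP}. To our knowledge, none of these works gives a non-perturbative criterion for the bounce once the $U(1)$ symmetry is broken, or a bound on the volume for general states of the interacting quantum theory.

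\bigskip

In this paper we keep the simplicial interaction exactly. We show that: (i) the modified Friedmann equation of \cite{OSW} holds through the bounce with an explicit relative error, for anisotropic condensates and any bounded vertex kernel; (ii) the condition $\pi_\phi\neq0$ does not exclude a singularity, and must be replaced by a threshold on the energy density, which we determine; (iii) at any coupling, almost every solution is non-singular and all of its contractions end in bounces; (iv) for non-degenerate kernels, which include the isotropic EPRL model, all unbounded solutions have the same type of asymptotics, and with a common mass the volume is uniformly bounded below outside a set of measure zero; (v) in the canonical quantum theory, every state with large momentum obeys a sharp lower bound on the volume at all times, up to an exponentially small probability.

Two ideas are borrowed from other fields. Our monotonic quantity is a version of the function that makes McGehee's blown-up flow gradient-like for homogeneous potentials \cite{McG,Shi}, adapted here to include the mass term. The quantum estimate uses the polynomial method for banded matrices \cite{DMS}.

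We introduce the model and the monotonic quantity in Sec.~\ref{s.model}. The Friedmann equation and the bounce criterion are derived in Sec.~\ref{s.dyn}, and the global evolution is studied in Sec.~\ref{s.global}. The quantum theory is treated in Sec.~\ref{s.quantum}, and Sec.~\ref{s.disc} discusses the remaining assumptions. We set $\hbar=1$.

\section{The Interacting Condensate Equations}
\label{s.model}

\subsection{The Model and its Observables}
\label{ss.model}

Let $\sigma_J(\phi)$ be the components of the condensate wave function. The label $J$ collects the spins, magnetic indices and intertwiner of a tetrahedron, in a basis where the kinetic kernel and the volume are diagonal. With the derivative expansion in $\phi$ truncated as in \cite{OSW}, the Gross--Pitaevskii equations follow from
\be \label{action}
S=\int\dd\phi\Big[\sum_J\big(A_J|\sigma_J'|^2+B_J|\sigma_J|^2\big)-\f25\,{\rm Re}\,P(\sigma)\Big].
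\ee
Primes denote derivatives with respect to $\phi$. The vertex amplitude is encoded in $P$, a homogeneous holomorphic polynomial of degree five, which may couple all the modes. The volume, the scalar field momentum and the energy density are
\be
V=\sum_JV_J|\sigma_J|^2,\qquad \pi_\phi=\sum_JQ_J,\qquad \rho=\f{\pi_\phi^2}{2V^2},
\ee
where $Q_J={\rm Im}(\bar\sigma_J\sigma_J')$. We assume $A_J>0$, and we retain only tetrahedra with $V_J>0$.

In the isotropic EPRL sector $P=\sum_j\bar w_j\sigma_j^5$, and the spins decouple \cite{OSW}:
\be \label{iso}
A_j\sigma_j''-B_j\sigma_j+w_j\bar\sigma_j^4=0 .
\ee

It is convenient to collect the real and imaginary parts of all the $\sqrt{2A_J}\,\sigma_J$ into a real vector $q$. Let $M^2$ be the diagonal operator with entries $m_J^2=B_J/A_J$, and let $W(q)=-\f25{\rm Re}\,P$. The equation of motion and the conserved GFT energy are
\be \label{eom}
q''=M^2q+\nabla W(q),\qquad E=\f12|q'|^2-\f12\,q\cdot M^2q-W(q).
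\ee
Conservation of $E$ bounds $q'$ whenever $q$ is bounded, so a solution can only cease to exist by becoming unbounded. We write
\be
r=|q|,\qquad u=\f qr,\qquad L=q\wedge q',\qquad \lambda=\sup_{|u|=1}|W(u)|,
\ee
so that $|L|^2=r^2(|q'|^2-r'^2)=r^4|u'|^2$. The number $\lambda$ measures the coupling.

The volume satisfies $v_-r^2\le V\le v_+r^2$, where $v_-$ and $v_+$ are the infimum and supremum of $V_J/2A_J$. For a single spin, $V$ is simply proportional to $r^2$. No spin cutoff is needed in this section or the next: $q$ may lie in a Hilbert space, provided that $M^2$ is bounded, $\lambda<\infty$ and $0<v_-\le v_+<\infty$.

We say that the model has a \emph{common mass} if all $m_J^2$ are equal to one value $m^2>0$. This is the condition imposed in \cite{OSW} to obtain the classical limit, with $m^2=3\pi G$. It also holds for each individual equation \eqref{iso} with $B_j/A_j>0$. In this case we define
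\be
\ep=\f{\lambda r^3}{m^2},\qquad \ell=\f{|L|}{mr^2}.
\ee
For a single spin these are familiar quantities:
\be \label{dict}
\ep=\f{|w_j||\sigma_j|^3}{5B_j},\qquad \ell^2=\f{\rho}{\rho_c},\qquad \rho_c=\f{m^2}{2V_j^2}.
\ee
Here $\rho_c$ is the critical density of \cite{OSW}, and $5\ep$ is the ratio of the moduli of the last two terms in \eqref{iso}.

We will need two inequalities for a common mass. Since $q\cdot\nabla W=5W$, we have $rr''=|L|^2/r^2+q\cdot M^2q+5W$. Also $L'=q\wedge\nabla W$. On any great circle of the unit sphere, $W$ is a trigonometric polynomial of degree five bounded by $\lambda$, so Bernstein's inequality bounds its derivative by $5\lambda$. Therefore
\be \label{basic}
r''\ge m^2r-5\lambda r^4,\qquad |L'|\le5\lambda r^5 .
\ee

\subsection{A Monotonic Replacement for the $U(1)$ Charge}
\label{ss.mono}

For general masses, let $m^2$ be the larger of $0$ and $\sup_J m_J^2$, and set $\Delta=m^2r^2-q\cdot M^2q\ge0$. For a common mass $\Delta=0$. Define $\mC$ by the Friedmann-like equation
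\be \label{exact}
\Big(\f{r'}{r}\Big)^2=m^2+\f{2E}{r^2}-\f{\mC}{r^4}.
\ee
Inserting the expression for $E$ gives
\be \label{C}
\mC=|L|^2+r^2\Delta-2r^2W(q).
\ee
In the free single-spin theory, $\mC=4A_j^2Q_j^2$ is the constant responsible for the bounce. In general, differentiating $\mC=m^2r^4+2Er^2-(rr')^2$ and using
\be \label{virial}
(rr')'=|q'|^2+q\cdot M^2q+5W
\ee
gives $\mC'=rr'(4\Delta-14W)$. In the derivative of $F=\mC/r^7$, the interaction then cancels:
\be \label{F}
F'=-\f{r'}{r^8}\Big(7|L|^2+3r^2\Delta\Big),\qquad F\ge-2\lambda ,
\ee
where the inequality follows from \eqref{C}. Thus, whatever the vertex kernel, $F$ cannot increase while $r$ increases.

This has a consequence that we call the \emph{escape property}. Suppose that $r'>0$ and $F\le0$ at some instant. By \eqref{exact},
\be \label{radial}
r'^2=2E+m^2r^2-Fr^5 .
\ee
The right-hand side does not decrease as long as $r'>0$. Hence $r'$ never decreases again, and $r\to\infty$. If $F<0$ at that instant, then eventually $r'\ge{\rm const}\cdot r^{5/2}$ with a positive constant, and $r$ diverges at a finite value of $\phi$.

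For a common mass, the equation for $\mC$ becomes
\be \label{dC}
\dd\mC=-2\,W(u)\,\dd(r^7).
\ee
So on any interval where $r$ is monotonic, $\mC$ changes by at most $2\lambda$ times the change in $r^7$. Moreover, if a solution leaves $q=0$ with velocity $\sqrt{2E}\,u_0\neq0$, then $\mC$ starts at zero and
\be \label{F0}
F\to-2W(u_0)\quad\text{as }r\to0 .
\ee

\section{Effective Cosmological Dynamics}
\label{s.dyn}

In this section we assume a common mass, unless stated otherwise, and the words contraction and bounce refer to $r$.

\subsection{Condensate Friedmann Equations}
\label{ss.fried}

Consider a turning point, $r'=0$, at $r=r_b>0$ with $\ep<1/9$. A subscript $b$ denotes values at this point. As long as $\ep\le1/9$, \eqref{basic} gives $r''\ge\f49m^2r$. The turning point is therefore a bounce, $r$ grows on both sides until $\ep=1/9$, and
\be \label{speed}
|r'|\ge\f23\,m\sqrt{r^2-r_b^2}.
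\ee

Let $\Phi$ be the right-hand side of \eqref{exact} with $\mC$ frozen at $\mC_b=m^2r_b^4+2Er_b^2$. It factorizes as
\be
r^4\Phi=(r^2-r_b^2)\big(m^2r^2+m^2r_b^2+2E\big).
\ee
Since $m^2r_b^2+2E=|q_b'|^2-2W(q_b)\ge-2\ep m^2r^2$, we have
\be
r^4\Phi\ge(1-2\ep)\,m^2r^2(r^2-r_b^2).
\ee
On the other hand, \eqref{dC} gives
\be
|\mC-\mC_b|\le2\lambda(r^7-r_b^7)\le7\ep\,m^2r^2(r^2-r_b^2).
\ee
The relative error made by freezing $\mC$ is thus at most $7\ep/(1-2\ep)\le9\ep$. Finally, \eqref{speed} implies that the integral of $r^5$ over $\phi$, starting from the bounce, is at most $3r^5/2m$. Together with \eqref{basic}, this bounds the change in $L$.

\result{1}{For a common mass and any vertex kernel, every turning point with $0<r_b$ and $\ep<1/9$ is a bounce. On both sides of it, up to $\ep=1/9$,
\be \label{fried}
\Big(\f{r'}{r}\Big)^2=(1+\eta)\Big(m^2+\f{2E}{r^2}-\f{\mC_b}{r^4}\Big),\qquad |\eta|\le9\ep,\qquad |L-L_b|\le\f{15}2\,\ep\,mr^2 .
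\ee}

The constants do not depend on the solution, the kernel or the number of modes. For a single spin with $m^2=3\pi G$, \eqref{fried} reads
\be
\Big(\f{V'}{3V}\Big)^2=(1+\eta)\Big(\f{4\pi G}3+\f{4V_jE}{9A_jV}-\f{V_j^2\,\mC_b}{9A_j^2V^2}\Big).
\ee
At zero coupling the last term is $-(4\pi G/3)\rho/\rho_c$, and this is the equation of \cite{OSW} (where $A_j$ is normalized to one).

For an anisotropic condensate, $V=r^2\,u\cdot\mathsf vu$, where $\mathsf v$ has entries $V_J/2A_J$. Because $u\cdot u'=0$, we may subtract $(v_++v_-)/2$ from $\mathsf v$ when differentiating $u\cdot\mathsf vu$. This gives
\be
\Big|\f{V'}V-\f{2r'}r\Big|\le\Big(\f{v_+}{v_-}-1\Big)\Big(\f{|L_b|}{r^2}+\f{15}2\,\ep m\Big).
\ee
Hence the classical equation $(V'/3V)^2=4\pi G/3$ is recovered when $r\gg r_b$, $m^2r^2\gg|E|$ and $\ep\ll1$, with no assumption of isotropy.

The continuity equation is more delicate. For a single spin, \eqref{fried} bounds the relative change of $\pi_\phi$ by $\f{15}2\ep\sqrt{\rho_c/\rho}$. This is small only if $\rho/\rho_c\gg\ep^2$, which is a stronger requirement than $\ep\ll1$. The same scale decides whether a bounce occurs at all.

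\subsection{A Criterion for the Bounce}
\label{ss.crit}

Suppose that a contraction proceeds all the way to $r=0$, in finite or infinite relational time. Since $q'$ stays bounded, $L$ and $\mC$ tend to zero. By \eqref{dC}, $|\mC|\le2\lambda r^7$ throughout the contraction. Then \eqref{C} gives $|L|^2\le4\lambda r^7$, that is, $\ell^2\le4\ep$.

For $\ep<1/2$ there is a second bound. By \eqref{basic}, the quantity $r'^2-m^2r^2+2\lambda r^5$ does not increase during a contraction. Its final value is non-negative, so $|r'|\ge mr\sqrt{1-2\ep}$. We now integrate $|L'|\le5\lambda r^5$ from a given instant to the end of the contraction. Since $\ep$ only decreases,
\be \label{Lbound}
|L|\le\int_0^r\f{5\lambda s^5\,\dd s}{ms\sqrt{1-2\ep}}=\f{\lambda r^5}{m\sqrt{1-2\ep}},
\ee
that is, $\ell^2\le\ep^2/(1-2\ep)$. The two bounds cross at $\ep=4/9$.

A contraction that violates either bound keeps $r$ above a positive constant. If also $\ep<1/5$, then \eqref{basic} keeps $r''$ above a positive constant, and $r'$ changes sign after a finite time.

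\result{2}{For a common mass and any vertex kernel, suppose that at one instant of a contraction
\be \label{crit}
\ell^2>\begin{cases}\ep^2/(1-2\ep), & \ep\le4/9,\\ 4\ep, & \ep\ge4/9 .\end{cases}
\ee
Then the volume stays bounded away from zero for the rest of that contraction. If $\ep<1/5$, the contraction ends in a bounce after a finite time.}

For a single spin, the left-hand side of \eqref{crit} is $\rho/\rho_c$. At zero coupling we recover the condition $\pi_\phi\ne0$ of \cite{OSW}.

The bound \eqref{Lbound} also has a version for unequal positive masses. Let $m_->0$ be the smallest mass, and use it in the definition of $\ep$. The first inequality in \eqref{basic} holds with $m_-$ in place of $m$. Moreover $\pi_\phi=q\cdot\mathsf Jq'$, where $\mathsf J$ is antisymmetric, commutes with $M^2$ and has norm $1/2A_-$, with $A_-=\inf_JA_J$ assumed positive. Hence $2A_-|\pi_\phi'|\le5\lambda r^5$. The same integration shows that, for $\ep<1/2$, a contraction to zero volume requires $2A_-|\pi_\phi|\le\lambda r^5/(m_-\sqrt{1-2\ep})$.

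\subsection{Singular Solutions}
\label{ss.sing}

The threshold \eqref{crit} is not an artefact of the estimates. Take a single spin with $w_j\ne0$. After a constant phase rotation,
\be \label{polar}
q=re^{i\theta},\qquad W=\lambda r^5\cos5\theta,\qquad L=r^2\theta',\qquad L'=-5\lambda r^5\sin5\theta .
\ee
Consider the solution that leaves $q=0$ with energy $E>0$ in the direction $\theta_0=-\pi/10$. By \eqref{F0}, \eqref{F} and the escape property, it expands forever with $-2\lambda\le F\le0$. Then \eqref{radial} gives
\be
m^2r^2\le r'^2\le2E+m^2r^2(1+2\ep).
\ee
The lower bound implies $|L|\le\lambda r^5/m$, so $|\dd\theta/\dd r|\le\lambda r^2/m^2$ and $|\theta-\theta_0|\le\ep/3$. For $\ep\le1/2$ it follows that $L'\ge5\lambda r^5\cos(5\ep/3)$. Integrating with the upper bound on $r'$, we find that at fixed $r$
\be \label{sharp}
\liminf_{E\to0}\f{\rho}{\rho_c}\ \ge\ \f{\ep^2\cos^2(5\ep/3)}{1+2\ep}.
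\ee

Now reverse the direction of time. For small $\ep$ and $E$, the result is a contracting universe with $\pi_\phi\ne0$, subdominant interactions and a classical contraction rate. Nevertheless, it reaches $V=0$ in finite relational time. So \emph{for any non-zero coupling the condition $\pi_\phi\neq0$ fails to exclude a singularity, and the threshold \eqref{crit} is sharp up to a factor $1+O(\ep)$.}

The linear growth of the threshold at large $\ep$ is also of the correct order. Write the same solution as $q(\phi)=E^{1/5}X(E^{3/10}\phi)$ and let $E\to\infty$. Then $X$ converges to a solution of $X''=\nabla W(X)$ with $X\wedge X'\ne0$ at small positive times. At such a time the scale-invariant ratio $\ell^2/\ep=|L|^2/\lambda r^7$ has a positive limit, while $\ep\to\infty$.

\section{Global Evolution at Arbitrary Coupling}
\label{s.global}

Result 2 concerns one contraction, but an interacting condensate can contract many times. For example, on a ray with $W(u)=-\lambda$ the solution of \eqref{iso} obeys $r''=m^2r-5\lambda r^4$, which has periodic solutions around $\ep=1/5$. We therefore turn to the entire history. We now keep an arbitrary finite number of modes, so that $q\in\mathbb R^d$ with $d\ge2$.

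\subsection{Generic Solutions}
\label{ss.generic}

Let $\mS$ be the set of initial data whose solution passes through $q=0$. Such data are smoothly parametrized by the velocity at $q=0$ and the elapsed time. Hence $\mS$ has dimension at most $d+1$, and it has measure zero in the $2d$-dimensional phase space.

The data with $V'=0$ also have measure zero. For all other data, $V$ is a non-constant analytic function of $\phi$. If a decrease of $V$ never ends in a local minimum, then $V$ decreases for the rest of the evolution. The solution is then bounded in the future, so it exists for all later $\phi$.

For an integer $R$, consider the set of data with $|E|\le R$ whose future evolution satisfies $r\le R$. This set has finite measure, and the measure-preserving evolution by unit time maps it into itself. By Poincar\'e's recurrence theorem, almost all of its points are recurrent. But a recurrent solution whose volume has a limit must have constant volume. Taking the union over $R$, and repeating the argument with time reversed, gives the following.

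\result{3}{For any masses and any vertex kernel, almost every solution has $V>0$ at all times. Each of its phases of decreasing volume ends in a bounce, and each of its phases of increasing volume begins with one.}

This does not yet exclude an infinite sequence of ever deeper bounces. To do so, we need to know how solutions behave at large volume.

\subsection{The Large Volume Limit}
\label{ss.large}

Call the kernel \emph{non-degenerate} if $\nabla W(q)\ne0$ for all $q\ne0$. This says that $P=0$ defines a smooth projective hypersurface, which is true for a generic quintic. It also holds in the isotropic sector when all the retained $w_j$ are non-zero. The masses are still arbitrary.

Let $\phi_k$ be a sequence of times with $r_k=r(\phi_k)\to\infty$, and set
\be
X_k(\tau)=\f1{r_k}\,q\big(\phi_k+r_k^{-3/2}\tau\big).
\ee
Then $X_k''=r_k^{-3}M^2X_k+\nabla W(X_k)$, with energy $E/r_k^5$ and $|X_k(0)|=1$. The initial data are bounded. So a subsequence converges in $C^2$, on a fixed interval $|\tau|\le\tau_0$, to a nowhere vanishing solution of
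\be \label{limit}
X''=\nabla W(X),\qquad |X'|^2=2W(X).
\ee
By \eqref{radial}, the corresponding values of $F$ converge to $-(|X|')^2/|X|^5$. By \eqref{virial} and \eqref{limit}, $(X\cdot X')'=\f72|X'|^2$. Non-degeneracy prevents $X'$ from vanishing on an interval, so $X\cdot X'$ is strictly increasing.

Suppose that $q$ is unbounded in the future, and let $\phi_k$ be the first time after the initial one at which $r=k$. Then $X\cdot X'\ge0$ at $\tau=0$, and so $X\cdot X'>0$ at $\tau_0$. For large $k$ the original solution thus has $r'>0$ and $F<0$ at the corresponding time. By the escape property, $r$ diverges at a finite time $\phi_*$. The monotonic function $F$ converges to a limit $-2\omega$, with $0<\omega\le\lambda$.

Next, let $\phi_k\to\phi_*$ be an arbitrary sequence. Along any limit $X$, the function $F$ is constant and $|X|'>0$. Equation \eqref{F}, applied to \eqref{limit}, then forces $X\wedge X'=0$. Thus $X=x(\tau)u_*$, where $u_*$ is a critical point of $W$ on the unit sphere, $W(u_*)=\omega$ and $x'^2=2\omega x^5$.

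Since $V$ is a positive quadratic form in $q$, its rescaling converges in $C^2$ to a multiple of $y=x^2$, and $yy''/y'^2=7/4$. This holds along a subsequence of every sequence $\phi_k\to\phi_*$, so $VV''/V'^2\to7/4$. Integrating $r'\sim\sqrt{2\omega}\,r^{5/2}$ gives the rate of divergence. We express the conclusion through the relational equation of state $w_{\rm eff}=3-2VV''/V'^2$ of \cite{OP}.

\result{4}{For any masses and a non-degenerate kernel, every solution is, in each direction of time, either bounded or divergent at a finite $\phi_*$. In the second case $u$ approaches the critical points of $W$ on the unit sphere with some critical value $\omega>0$, and
\be
r^3\sim\f{2}{9\,\omega\,(\phi_*-\phi)^2},\qquad w_{\rm eff}\to-\f12 .
\ee}

For a single spin, $\omega=\lambda$ and the phase locks to one of five values. The value $-1/2$ agrees with the power counting of \cite{CPS}. What is new is that it applies to every unbounded solution, including when the modes are coupled.

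Only homogeneity and non-degeneracy were used here. For a real polynomial $W$ of degree $p>2$, one takes $F=\mC/r^{p+2}$, and the coefficients $7$ and $3$ in \eqref{F} become $p+2$ and $p-2$. The same steps give $w_{\rm eff}\to2-p/2$. For $p=6$, the de Sitter behaviour found near fixed points in \cite{MLO,GO} is therefore the fate of all unbounded solutions, for non-degenerate Hermitian interactions.

\subsection{A Uniform Lower Bound on the Volume}
\label{ss.uniform}

We return to the quintic interaction with a common mass. If $E<0$, then \eqref{eom} gives
\be
\f12m^2r^2+\lambda r^5\ge|E| ,
\ee
which bounds the volume from below at all times.

For $E>0$ we use the fact that the simplicial interaction is \emph{odd}. A solution that passes through $q=0$ leaves it along some direction $u_0$ towards the future, and along $-u_0$ towards the past. As $W(-u_0)=-W(u_0)$, on one of these two sides the limit \eqref{F0} is non-positive. On that side $F\le0$ by \eqref{F}, and the escape property applies. Hence \emph{a solution with $E>0$ that passes through $q=0$ cannot be bounded in both directions of time.}

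Now let the kernel be non-degenerate. Suppose that a solution with $E>0$ never vanishes, but that $\inf V=0$. Then $q(\phi_k)\to0$ along a sequence $\phi_k$ tending to one end of the interval of existence. By Result 4, the solution is bounded towards that end, so $|\phi_k|\to\infty$. A subsequence of the translates $q(\phi_k+\phi)$ converges to a solution with the same energy, which is defined and bounded for all $\phi$ and vanishes at $\phi=0$. This is a contradiction.

\result{5}{For a common mass and a non-degenerate kernel of any strength, every solution with $E\neq0$ whose data lie outside $\mS$ satisfies $\inf_\phi V>0$.}

\subsection{The Isotropic Sector}
\label{ss.iso}

Result 5 applies separately to each equation \eqref{iso} with $B_j/A_j>0$ and $w_j\ne0$. The remaining case $E=0$ is of particular interest, because it is the one that matches loop quantum cosmology in \cite{OSW}. It is settled in Appendix~\ref{app}, and this completes the classification.

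\result{6}{Let $B_j/A_j>0$ and $w_j\neq0$. A solution of \eqref{iso} has $\inf_\phi|\sigma_j|=0$ if and only if it vanishes at a finite time or tends to zero as $\phi\to+\infty$ or $\phi\to-\infty$.}

The exceptional data consist of the three-dimensional set $\mS$ and the two-dimensional stable and unstable manifolds of $\sigma_j=0$. They have codimension one in the four-dimensional phase space. In the free theory the exceptional set is $\{Q_j=0,\ E\ge0\}$, so the interaction deforms this set without increasing its dimension.

Since $V\ge V_j|\sigma_j|^2$, a single spin with non-exceptional data keeps the total volume bounded away from zero for the whole evolution. This requires no cutoff and no relation between the masses of different spins.

\section{Beyond the Gross--Pitaevskii Approximation}
\label{s.quantum}

The results so far concern the mean-field equations, which need not describe the quantum theory when interactions are strong \cite{OSW}. We now drop the mean-field approximation, using the canonical quantization of \cite{WE}.

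\subsection{The Relational Hamiltonian}
\label{ss.ham}

We keep finitely many modes, with $m_J^2\ne0$ and at least one $m_J^2>0$. The kernel is arbitrary and may be degenerate. Each real component $q_i$ inherits $m_i^2$ and $V_i$ from its mode. With $\nu_i=|m_i^2|^{1/2}$ and $a_i=(\nu_iq_i+ip_i)/\sqrt{2\nu_i}$, the Hamiltonian and the volume are
\be
H=\f12|p|^2-\f12\,q\cdot M^2q-W(q),\qquad \hat V=\sum_iV_i\,a_i^\dagger a_i .
\ee
The observables in this framework differ from those of Sec.~\ref{s.model}. The volume counts the quanta created by the $a_i^\dagger$, and the scalar field momentum is $H$, the generator of translations in $\phi$.

On vectors with finitely many quanta, $H$ is symmetric and commutes with complex conjugation. It therefore has self-adjoint extensions. These need not be unique, and from now on $H$ denotes any one of them.

Let $h(\alpha)$ and $\mV(\alpha)=\sum_iV_i|\alpha_i|^2$ be the classical functions corresponding to $H$ and $\hat V$. Define
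\be
h_+(\Omega)=\max_{\mV\le\Omega}h,\qquad h_-(\Omega)=\min_{\mV\le\Omega}h,\qquad s(\Omega)=\Omega+\lambda\Omega^{5/2}.
\ee
Fix $\delta\in(0,1)$. Below, $c$, $C$ and $\Omega_0$ denote positive constants that depend only on $\delta$ and on the $m_i^2$ and $V_i$. In particular, they do not depend on $W$.

The quadratic part of $h$ takes both signs and the quintic part is odd, so $\pm h_\pm\ge c\,\Omega$. Also $\pm h_\pm\ge c\lambda\Omega^{5/2}-C\Omega$. Combining these bounds with the obvious upper bound gives
\be \label{size}
c\,s(\Omega)\le\pm h_\pm(\Omega)\le C\,s(\Omega).
\ee
At an extremizer $\alpha_\pm$, the quintic part of $\pm h$ is non-negative, since otherwise $-\alpha_\pm$ would do better. It follows that
\be \label{scale}
\pm h(\sqrt t\,\alpha_\pm)\ge t\,|h_\pm(\Omega)|\quad\text{for }t\ge1 ,
\ee
and so $|h_\pm(\Omega)|/\Omega$ is non-decreasing.

\subsection{The Minimal Volume}
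\label{ss.min}

Let $\Pi_U$ be the projector on $\hat V\le U$. Set $U=(1-\delta/2)\Omega$ and $\Pi=\Pi_U$. We first bound $\Pi H\Pi$.

Putting $H$ in anti-normal order changes its symbol only by a constant. This is because $W$ is harmonic in the real and imaginary parts of each $\sigma_J$, which share the same $\nu_i$. For a unit vector $\xi=\Pi\xi$ we thus have
\be \label{husimi}
\langle\xi|H|\xi\rangle={\rm const}+\int h(\alpha)\,|\langle\alpha|\xi\rangle|^2\prod_i\f{\dd^2\alpha_i}{\pi},
\ee
where $|\alpha\rangle$ are the normalized coherent states. For any $t>0$,
\be
|\langle\alpha|\xi\rangle|^2\le e^{tU}\langle\alpha|e^{-t\hat V}|\alpha\rangle=\exp\Big[tU-\sum_i\big(1-e^{-tV_i}\big)|\alpha_i|^2\Big].
\ee
For a small enough fixed $t$, this is at most $e^{-c\mV(\alpha)}$ in the region $\mV>(1+\delta/4)U$. That region therefore contributes at most $C(1+\lambda)$ in modulus to \eqref{husimi}.

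In the complementary region $\mV\le(1-\delta/4)\Omega$. There \eqref{scale} places $h$ between $(1-\delta/4)h_-(\Omega)$ and $(1-\delta/4)h_+(\Omega)$. Since $1+\lambda\le Cs(\Omega)/\Omega$ for large $\Omega$, \eqref{size} shows that for $\Omega\ge\Omega_0$
\be \label{compress}
(1-\delta/8)\,h_-(\Omega)\le\langle\xi|H|\xi\rangle\le(1-\delta/8)\,h_+(\Omega).
\ee

Now define
\be
Y=\f{2H-h_+(\Omega)-h_-(\Omega)}{h_+(\Omega)-h_-(\Omega)},
\ee
so that $|Y|\ge1$ corresponds to $H$ lying outside the interval $(h_-,h_+)$. By \eqref{size} and \eqref{compress}, $\|\Pi Y\Pi\|\le e^{-c}$.

Each application of $H$ creates at most five quanta. Let $n$ be the integer part of $\delta\Omega/(10\max_iV_i)$. If $\xi$ is in the range of $\Pi_{(1-\delta)\Omega}$, then $n$ applications of $Y$ never leave the range of $\Pi$, and $Y^n\xi=(\Pi Y\Pi)^n\xi$. This identity involves only vectors with finitely many quanta, so it holds for every extension. Writing $\chi$ for spectral projectors, the spectral theorem gives
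\be
\|\chi(|Y|\ge1)\,\xi\|\le\|Y^n\xi\|\le e^{-cn}\|\xi\| .
\ee
Taking adjoints, $\|\Pi_{(1-\delta)\Omega}\,\chi(|Y|\ge1)\|\le e^{-cn}$. As $\chi(|Y|\ge1)$ commutes with the evolution, this bound applies at all times.

To see that the threshold cannot be improved, take the coherent state with $\alpha=\sqrt{1+\delta/2}\,\alpha_\pm$. By \eqref{scale}, $\pm h(\alpha)\ge(1+\delta/2)|h_\pm(\Omega)|$. Expanding $H$ around $\alpha$ gives
\be
\|(H-h(\alpha))|\alpha\rangle\|\le C(\Omega^{1/2}+\lambda\Omega^2)=C\,s(\Omega)\,\Omega^{-1/2}.
\ee
The volume has mean at most $(1+\delta/2)\Omega$ and variance at most $C\Omega$. By Chebyshev's inequality, each of the conditions $\pm H\ge|h_\pm(\Omega)|$ and $\hat V\le(1+\delta)\Omega$ fails with probability at most $C/\Omega$. Projecting onto the first condition and normalizing changes the state by at most $C\Omega^{-1/2}$ in norm.

\result{7}{For every vertex kernel, every self-adjoint extension, every $\Omega\ge\Omega_0$, every normalized state $\psi$ and all $\phi$,
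\be \label{qbound}
\big\|\Pi_{(1-\delta)\Omega}\,e^{-iH\phi}\psi\big\|\le\big\|\chi\big(h_-(\Omega)<H<h_+(\Omega)\big)\psi\big\|+e^{-c\Omega}.
\ee
Conversely, for each sign there is a state with spectral support in $\pm H\ge|h_\pm(\Omega)|$ whose volume at $\phi=0$ is at most $(1+\delta)\Omega$ with probability at least $1-C/\Omega$.}

Thus, at large momentum, the minimal volume of the quantum theory is the solution $\Omega$ of $h_\pm(\Omega)=\pi_\phi$. By \eqref{size}, it is of the order of the smaller of $|\pi_\phi|$ and $(|\pi_\phi|/\lambda)^{2/5}$. No assumption on the shape of the state is needed.

\subsection{The Critical Density}
\label{ss.dens}

The variational problem can be solved exactly for a common mass and a common volume $V_i=V_o$, with any kernel. This includes the single-spin EPRL model. By \eqref{scale}, the extrema lie on $\mV=\Omega$. With $N=\Omega/V_o$, on this surface
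\be
h=mN-m^2r^2-r^5W(u),\qquad 0\le r^2\le2N/m .
\ee
For the maximum, we choose $W(u)=-\lambda$. The resulting function of $r^2$ is convex, so it is largest at an endpoint. For the minimum, we choose $W(u)=\lambda$ and the largest $r$. With $\ep$ evaluated at $r^2=2N/m$, we obtain
\be
h_+=mN\max\{1,\,2\ep-1\},\qquad h_-=-mN(1+2\ep).
\ee
The largest energy density compatible with a volume $\Omega$, in the sense of Result 7, is then
\be \label{rhomax}
\f{h_\pm^2}{2\Omega^2}=\rho_c\times\begin{cases}\max\{1,\,2\ep-1\}^2, & H>0,\\ (1+2\ep)^2, & H<0,\end{cases}\qquad \rho_c=\f{3\pi G}{2V_o^2}.
\ee
Here $\rho_c$ is again the critical density of \cite{OSW}. \emph{On the positive branch, the maximal density is unchanged by the interaction for all $\ep\le1$.} It grows beyond this value, while on the negative branch it is modified at any coupling. Which branch is called positive is fixed by our convention $A_J>0$.

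\section{Discussion}
\label{s.disc}

We have extended the Friedmann dynamics and the singularity resolution of \cite{OSW} to GFT with the full simplicial interaction. The main tool was the monotonic quantity $F$, which survives when the $U(1)$ charge is no longer conserved. It is built from the same function $\mC$ that gives the modified Friedmann equation a controlled error, for anisotropic as well as isotropic condensates.

The statement about the bounce had to be corrected in the process. A non-zero momentum does not suffice, even at weak coupling. For a single spin the correct sufficient condition is, to leading order, $\rho/\rho_c>\ep^2$. Singular solutions exist below this threshold, but they are exceptional. For the isotropic EPRL equation, all data outside a set of codimension one give a volume that is bounded away from zero, at any coupling.

In the canonical theory, the bound on the volume holds for all states of large momentum and does not depend on the self-adjoint extension. It plays a role similar to that of the state-independent density bound of loop quantum cosmology \cite{ACS}. However, \eqref{rhomax} shows that the maximal density is universal only in a finite range of interaction strengths, and only on one branch.

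\bigskip

Several assumptions remain. We have kept the second-order truncation in $\phi$, and retained only modes with $A_J>0$ and $V_J>0$. Apart from the isotropic Result 6, Secs.~\ref{s.global} and \ref{s.quantum} require a finite number of modes, and the constants in \eqref{qbound} depend on this cutoff. Results 4 and 5 need a non-degenerate kernel, which the anisotropic EPRL vertex need not be. For that vertex, Results 1, 2, 3 and 7 apply under their stated conditions on the masses.

We have also followed \cite{OSW} in calling a solution non-singular when its volume does not vanish. Geodesic completeness would require a notion of proper time. This is ambiguous once $\sum_JQ_J$ is not conserved, and for the same reason $w_{\rm eff}$ should be read as a relational growth exponent.

\bigskip

Three problems seem the most natural next steps. The first is to extend the uniform bound to degenerate kernels, where solutions might travel far along flat directions of $W$ and return. The second is to remove the cutoff from the quantum estimate. The third is to find a quantum counterpart of $F$, which could give control over the expansion rate at strong coupling, in addition to the minimal volume.

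\appendix

\section{Vanishing GFT Energy}
\label{app}

Here we prove Result 6 for $E=0$, in the notation \eqref{polar}. A non-trivial solution with $E=0$ never vanishes, because $q=0$ would imply $q'=0$. Suppose that $\inf r=0$, but that $r$ does not tend to zero at either end of the interval of existence. Then there is a sequence of bounces with $r_b\to0$, each of which is preceded and followed by other bounces. We show that this is impossible, because one side of any sufficiently deep bounce must expand forever.

\subsection{The Limit of Deep Bounces}

At these bounces $\mC_b=m^2r_b^4$ and $|L_b|=mr_b^2(1+O(\ep))$. Passing to a subsequence, and using the symmetry $\theta\to-\theta$, we may assume that $L_b>0$ and that $\theta_b$ converges modulo $2\pi$ to some $\theta_\infty$. For $\ep\le1/18$, Result 1 gives on the two branches
\be
r'=\pm mr\sqrt{1-r_b^4/r^4}\,\big(1+O(\ep)\big),\qquad L=mr_b^2+O(\ep mr^2),
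\ee
with absolute constants. Integrating $\dd\theta/\dd r=L/(r^2r')$ gives
\be
\theta=\theta_b\pm\f12\arccos\f{r_b^2}{r^2}+O(\ep).
\ee
The error is uniform, because it is bounded by a constant times $(\lambda/m^2)\int_{r_b}^rs^3(s^2-r_b^2)^{-1/2}\dd s\le\ep$.

Take the data of the two branches at $\ep=1/18$, reversing time on the incoming one, and pass to a convergent subsequence. The limits are two zero-energy solutions that obey the same estimates with $r_b=0$. They emerge from the origin at $\phi=-\infty$ with $L=O(r^5)$, in the directions $\theta_\infty\pm\pi/4$. The two values of $5\theta$ differ by $5\pi/2$. Therefore one of these solutions has an initial direction $\theta_0$ with $|\cos5\theta_0|\le1/\sqrt2$.

It suffices to show that this solution keeps $r'>0$ until $F<0$. These conditions are open, so they then hold for the approximating branches as well. By the escape property those branches expand forever, which is the desired contradiction.

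\subsection{Escape of the Limiting Solution}

Set $x=5\theta$, $f=F/2\lambda$ and $k=L^2/2\lambda r^7$. Equations \eqref{C}, \eqref{F} and \eqref{radial} become
\be \label{appeq}
k=f+\cos x,\qquad \f{\dd f}{\dd\ep}=-\f{7k}{3\ep},\qquad r'^2=m^2r^2(1-2\ep f).
\ee
Initially $k\to0$ and $f\to-\cos x_0$. Since $\sin x_0\neq0$, the analytic function $L$ does not vanish identically, and $f$ decreases strictly during the expansion. If $\cos x_0\ge0$, then $f<0$ immediately and we are done. Otherwise the symmetries of $W$ allow us to take $\pi/2<x_0\le3\pi/4$, so that $f$ starts in $(0,1/\sqrt2\,]$.

Let $I$ be the maximal initial interval on which $r'>0$, $f>0$ and $x>-\pi/4$. On $I$ we have $L<0$. Indeed, $L'<0$ while $0<x<\pi$, and $k\ge1/\sqrt2$ prevents $L$ from vanishing while $|x|\le\pi/4$. So $x$ decreases on $I$.

While $x\ge\pi/4$, we have $\sin x\ge1/\sqrt2$ and $r'\le mr$. Integrating $L'$ gives $|L|\ge\lambda r^5/(\sqrt2\,m)$, that is, $k\ge\ep/4$. For $|x|\le\pi/4$, the bound $k\ge\ep/4$ also holds as long as $\ep\le2$. Then \eqref{appeq} gives, throughout $I$,
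\be
f\le\f1{\sqrt2}-\f{7\ep}{12},\qquad\text{and hence}\qquad \ep<\f{6\sqrt2}{7}<2,\qquad 2\ep f\le\f37 .
\ee
Thus $r'\ge2mr/\sqrt7$ on $I$. Since $\ep$ is bounded, $I$ ends at a finite time, and $r'>0$ there.

Finally, for $|x|\le\pi/4$, using $|x'|=5m\sqrt{2k\ep}$,
\be
\Big|\f{\dd f}{\dd x}\Big|=\f75\sqrt{\f{k(1-2\ep f)}{2\ep}}\ge\f{7}{5\sqrt6}.
\ee
Crossing this whole range of $x$ would lower $f$ by at least $7\pi/(10\sqrt6)>1/\sqrt2$, which is impossible on $I$. So $I$ can only end with $f=0$ and $r'>0$. Immediately afterwards $F<0$, which completes the proof.

\end{document}
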